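\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Points of every degree on abelian surfaces]
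{Points of every degree on abelian surfaces and rational points on
generalized Kummer varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $(1,d)$-polarized abelian surface of geometric Picard number $1$
over a number field. Assume that $2$ divides $d$ to an odd power, or that $X$
has a rational point of order $2$. We show that all generalized Kummer
varieties of $X$ have Zariski dense rational points over the ground field, and
that the closed points of degree $\ell$ are Zariski dense in $X$ for every
$\ell\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

For a variety $X$ over a number field $k$, Viray and Vogt \cite{VV} defined the
density degree set $\delta(X/k)$. It consists of the integers $\ell$ such that
the closed points of degree $\ell$ are Zariski dense in $X$. If $X$ is an
abelian variety, then $\delta(X/k)$ contains all sufficiently large $\ell$
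\cite[Prop. B.0.1]{VV}. For all sufficiently large $\ell$, the Mordell--Weil
rank also grows in infinitely many extensions of degree $\ell$ \cite{CI}.
These bounds depend on $X$.

Small degrees were treated by Berg, Fu, Gazaki, Porzio, Rawson and Vogt
\cite{BFG}. For a surface $X$ which is $k$-isogenous to a principally polarized
abelian surface, they proved that $\delta(X/k)$ contains every $\ell\geq 3$.
For Jacobians they also obtained $\ell=2$. Their method uses curves of small
genus. On a $(1,d)$-polarized abelian surface of Picard number $1$, every
smooth curve has genus at least $d+1$. The problem is therefore to find points
of a given degree $\ell$ when $d$ is large compared with $\ell$.

In this paper, we determine $\delta(X/k)$ for a class of abelian surfaces in
which $d$ is unbounded. We need the following notation. Let $k$ be a field of
characteristic $0$ and $X$ an abelian surface over $k$ with
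\[
\NS(X_{\bar k})=\Z H,\qquad (H^2)=2d.
\]
Let $X_0^\ell$ be the kernel of the sum $X^\ell\to X$, and set
$S_\ell(X):=X_0^\ell/\mathfrak S_\ell$. The generalized Kummer variety
$K_\ell(X)$ is the inverse image of $S_\ell(X)$ in $\Hilb^\ell(X)$. In our
indexing its dimension is $2\ell-2$. We consider the condition
\begin{equation}\label{eq:cond}
\text{$\operatorname{ord}_2(d)$ is odd, or $X(k)$ contains a point of order $2$.}
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:cond}. Then $K_\ell(X)(k)$ is Zariski dense in $K_\ell(X)$
for every $\ell\geq 2$.
\end{thm}

The theorem is immediate if $X(k)$ is infinite, so its content is that $k$ is
not enlarged. Over a suitable finite extension of a finitely generated field,
the stronger Hilbert property is known \cite{PH}. By applying Theorem
\ref{thm:main} to a twist of $X$ over $k(t)$, we get the following.

\begin{prop}[Proposition \ref{prop:curve}]
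Assume \eqref{eq:cond}. For every $\ell\geq 2$, there is a geometrically
integral curve over $k$ with a map of degree $\ell$ to $\PP^1_k$ and a
non-constant map to $X$.
\end{prop}

\begin{cor}\label{cor:main}
Assume \eqref{eq:cond}, and let $k$ be a number field.
\begin{enumerate}
\item[(1)] $\delta(X/k)=\Z_{\geq 2}$ if $X(k)$ is finite, and
$\delta(X/k)=\Z_{\geq 1}$ otherwise.
\item[(2)] For every $\ell\geq 2$, there are infinitely many extensions $F/k$
of degree $\ell$ with $\rk X(F)>\rk X(k)$.
\end{enumerate}
\end{cor}

For an arbitrary $d$, condition \eqref{eq:cond} holds over an extension of
degree at most $15$. Over $k$ itself, we do not settle the case where
\eqref{eq:cond} fails (see Remark \ref{rem:odd}). We also do not treat higher
Picard numbers.

The proof is an induction on $\ell$. Let $\ell$ be prime to $6$. After an
isogeny, both boundaries of the movable cone of $K_\ell(X)$ give Hilbert--Chow
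contractions. Thus there is a second abelian surface $Y$ and a birational map
$f:K_\ell(Y)\dashrightarrow K_\ell(X)$. The subschemes of $Y$ containing the
origin form a subvariety $L$ which is birational to $K_{\ell-1}(Y)$, so $L$ has
dense rational points by induction. We move these points by $f$ and multiply
them by integers. The resulting set is dense unless $f(L)$ is defined by a
linear relation among the $\ell$ points of $X$. The main step is to exclude
such a relation (Proposition \ref{prop:key}). We do this by following, through
the flops which compose $f$, the divisors along which the symplectic form of
$L$ degenerates.

The map $f$ and its factorization come from the description of the birational
models by Bridgeland stability, due to Minamide, Yanagida and Yoshioka
\cite{MYY}, \cite{Y2}. The dimension count in Lemma \ref{lem:B} is of the kind
used there and by Bayer and Macr\`\i\ \cite{BM2}. The idea of spreading
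rational points by multiplication maps appears in \cite{BT}, \cite{HT} and
\cite{HP}. The relation between rank growth and rational curves on finite
quotients of abelian varieties is studied in \cite{IL}.

The paper is arranged as follows. Section \ref{sect:pre} collects the known
results which we use. In section \ref{sect:walls}, we locate the walls between
two Hilbert--Chow contractions and describe their exceptional loci. In section
\ref{sect:nondeg}, we study $f(L)$. In section \ref{sect:arith}, we descend the
construction to $k$ and prove the results above.

\section{Preliminaries}\label{sect:pre}

In sections \ref{sect:pre}--\ref{sect:nondeg}, we work over $\C$, and all
abelian surfaces have Picard number $1$.

\subsection{Notation.}
Let $A$ be such a surface. Then $\End(A)=\Z$ (see \cite{BL}). Hence the abelian
subvarieties of $A_0^\ell$ are the $A\otimes\Lambda$, where $\Lambda$ is a
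primitive sublattice of $\{(n_i)\in\Z^\ell\mid\sum n_i=0\}$. A \emph{coset} is
a translate of an abelian subvariety. We write $\pi:K_\ell(A)\to S_\ell(A)$ for
the Hilbert--Chow morphism. For $\ell\geq2$, $K_\ell(A)$ is an irreducible
symplectic manifold \cite{Be}. In particular, every rational map from it to an
abelian variety is constant.

\begin{defn}
An irreducible subvariety of $S_\ell(A)$ is \emph{non-degenerate} if it is not
contained in the image of a proper coset of $A_0^\ell$.
\end{defn}

Multiplication by a non-zero integer preserves this property.

\subsection{Moduli spaces.}
Let $\NS(X)=\Z H$ and $(H^2)=2d$. The pairing of the algebraic Mukai lattice is
\[
\la (a,bH,c),(a',b'H,c')\ra=2dbb'-ac'-a'c.
\]
We use the stability conditions on $\D(X)$ constructed in \cite{Br}. The group
$X\times\Pic^0(X)$ acts on $\D(X)$ by translations and tensor products, and it
preserves them. Let $M_\sigma(u)$ be the moduli space of $\sigma$-semi-stable
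objects with Mukai vector $u$, and let $M^s_\sigma(u)$ be its stable locus. The
latter is smooth of dimension $\la u^2\ra+2$ if it is not empty.

For $E\in\D(X)$, let $\mathfrak a(E)$ be the pair consisting of $\det E$ and
the determinant of the Fourier transform of $E$. The map $\mathfrak a$ is
additive. For a fixed Mukai vector, it takes values in a torsor under
$X\times\Pic^0(X)$.

We set $v:=(1,0,-\ell)$ with $\ell\geq3$. Let $K_\sigma\subset M_\sigma(v)$ be
the fiber of $\mathfrak a$ over the value $\mathfrak a(I_Z)$,
$Z\in K_\ell(X)$.

\begin{thm}[{\cite{Y1}, \cite{MYY}, \cite[sect. 4]{Y2}; see also \cite{BM1}}]
\label{thm:known}\mbox{}
\begin{enumerate}
\item[(1)] Let $u$ be primitive with $\la u^2\ra\geq0$, and let $\sigma$ be
general. Then $M_\sigma(u)$ is smooth, connected and projective. It is an
abelian surface if $\la u^2\ra=0$. If $\la u^2\ra\geq4$, then $\mathfrak a$ is
its albanese map, and it is \'etale locally trivial with connected fibers.

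\item[(2)] For general $\sigma$, $K_\sigma$ is an irreducible symplectic
manifold, and the universal family defines an isomorphism
$\theta:v^\perp\to\NS(K_\sigma)$. The walls and chambers of stability
conditions correspond to those cut out on the positive cone of $v^\perp$ by the
hyperplanes $u^\perp$, where
\[
\la u^2\ra\geq0,\qquad \la(v-u)^2\ra\geq0,\qquad \la u,v-u\ra>0.
\]
The map $\theta$ sends the closure of the chamber of $\sigma$ onto the nef cone
of $K_\sigma$. If $\xi$ spans a wall of this chamber, then $\theta(\xi)$
defines a birational contraction. It contracts exactly the curves of objects
which are $S$-equivalent on the wall.

\item[(3)] Assume that the chamber of $\sigma$ has a wall $u^\perp$ with
$\la u^2\ra=0$ and $\la u,v\ra=1$. Then there are an abelian surface $Y$ and a
covariant or contravariant equivalence $\Psi:\D(X)\to\D(Y)$ which induces
\[
M_\sigma(v)\cong\Hilb^\ell(Y)\times\Pic^0(Y).
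\]
The contraction given by this wall is the Hilbert--Chow morphism. For
$u=(0,0,-1)$ and the chamber of Gieseker stability, we can take
$\Psi=\mathrm{id}$.
\end{enumerate}
\end{thm}

We call the walls in (3) \emph{Hilbert--Chow walls}. The algebraic Mukai
lattices of $X$ and $Y$ are isometric, so $Y$ has Picard number $1$ and the
same invariant $d$.

\subsection{The symplectic form.}\label{subsect:form}
Let $\mathbf E$ be a family of objects of $\D(X)$ over a smooth variety $T$.
The component of $\operatorname{ch}_2(\mathbf E)$ in
$H^0(T,\Omega_T^2)\otimes H^2(X,\mathcal O_X)$ defines a $2$-form on $T$. This
form commutes with base change and is additive in exact triangles. On
$K_\sigma$ it is the symplectic form $\omega$ (\cite{Mu}, \cite[Ch. 10]{HL}).

For an irreducible variety $T$ with a morphism to $K_\sigma$, let $r(T)$ be the
rank of the pull-back of $\omega$ at a general point. This number depends only
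on the image of $T$, and it does not increase on passing to a subvariety. On
$K_\ell(A)$, the form $\omega$ is induced by $\sum_i\mathrm{pr}_i^*\omega_A$.
By additivity, this also holds on subvarieties of the exceptional divisor.
Hence
\begin{equation}\label{eq:rank}
r(T)\leq\dim\pi(T)\qquad\text{for }T\subset K_\ell(A).
\end{equation}

\begin{defn}
An irreducible variety $T$ as above is \emph{large} if $r(T)\geq2\ell-6$.
\end{defn}

\subsection{Subschemes through a point.}
Let $\ell\geq5$ and $x\in A$. Let $L(A,x)\subset K_\ell(A)$ be the closure of
the set of reduced subschemes containing $x$. Let $E(A,x)\subset L(A,x)$ be the
closure of the set of subschemes which have length $2$ at $x$ and are reduced
elsewhere.

The variety $L(A,x)$ is birational to $K_{\ell-1}(A)$, compatibly with
$\omega$. The variety $E(A,x)$ is birational to $\PP^1\times K_{\ell-2}(A)$. On
it, $\omega$ comes from the second factor, and $\pi$ contracts the first
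factor.

\begin{lem}\label{lem:ram}
Let $p:\wt L\to L(A,x)$ be a birational morphism from a smooth projective
variety, and let $\Delta\subset\wt L$ be a prime divisor. Then the top form
$p^*\omega^{\ell-2}$ does not vanish along $\Delta$ if and only if $p(\Delta)$
is a divisor of $L(A,x)$ different from $E(A,x)$.
\end{lem}

\begin{proof}
By \cite{Bri}, the subschemes in $K_n(A)$ of length $j$ at $x$ form an
irreducible family of dimension $2n-j-3$ if $1\leq j<n$. If $j=n$, they form a
family of dimension at most $n-1$.

Let $L^\circ\subset L(A,x)$ be the open subset where the length at $x$ is $1$.
The count for $n=\ell$ shows that $E(A,x)$ is the only divisor in the
complement of $L^\circ$. The count for $n=\ell-1$ shows that $L^\circ$ is
isomorphic to an open subset of $K_{\ell-1}(A)$ whose complement has
codimension $2$. Since $K_{\ell-1}(A)$ is smooth and $\omega^{\ell-2}$ has no
zero on it, $p^*\omega^{\ell-2}$ vanishes along $\Delta$ exactly when $\Delta$
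is exceptional over $K_{\ell-1}(A)$. The assertion follows.
\end{proof}

\section{The walls for $v=(1,0,-\ell)$.}\label{sect:walls}

In this section and the next one, we assume that
\begin{equation}\label{eq:assume}
\text{$d$ is even and square free, and either $\ell=3$, or $\ell\geq5$ and
$\gcd(\ell,6)=1$.}
\end{equation}

\subsection{The location of walls.}
We set $D:=d\ell$. It is not a square, since $D\equiv2\pmod4$. For
$u=(a,bH,c)$, we have $\la u,v\ra=\ell a-c$. We set
\[
z(u):=(\ell a+c)+2b\sqrt D=(2\ell a-\la u,v\ra)+2b\sqrt D.
\]
The kernel of $z$ is $\Z v$. Writing a bar for the conjugation of
$\Q(\sqrt D)$, we have
\begin{equation}\label{eq:norm}
z(u)\overline{z(u)}=\la u,v\ra^2-2\ell\la u^2\ra.
\end{equation}
The rays in the positive cone of $v^\perp$ form a real line, on which a wall
$u^\perp$ has the coordinate $\lambda(z(u))$, where
$\lambda(z):=\log|z/\bar z|$. Consider the infinite group
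\[
U:=\{x+2y\sqrt D\mid x,y\in\Z,\ x^2-4Dy^2=1,\ x\equiv1\!\!\pmod{2\ell}\}.
\]
By \eqref{eq:norm}, $z$ maps the isotropic vectors $u$ with $\la u,v\ra=1$
onto $-U$. Thus the coordinates of the Hilbert--Chow walls form an infinite
cyclic group $\lambda(U)=\Z\lambda_0$. We call the other walls \emph{inner}.

\begin{lem}\label{lem:three}
Let $v=v_1+v_2$ with $\la v_i^2\ra\geq0$ and $\la v_1,v_2\ra>0$, and assume
that $v_1^\perp$ is an inner wall.
\begin{enumerate}
\item[(1)] $\la v_1,v_2\ra\geq3$.
\item[(2)] If equality holds, then one of the $v_i$ is isotropic and both are
primitive. A given wall has at most one such decomposition, up to order.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u=(a,bH,c)$ be isotropic with $\la u,v\ra=2$. Then $\ell a-c=2$ gives
$a\equiv c\pmod2$. Since $ac=db^2$ is even, $a$ and $c$ are even. Since $d$ is
square free, $b$ is even too. Thus $u/2$ defines a Hilbert--Chow wall. This
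proves (1) when one of the $v_i$ is isotropic. Otherwise
$\la v_1,v_2\ra^2>\la v_1^2\ra\la v_2^2\ra\geq4$, because $v_1$ and $v_2$ span
a lattice of signature $(1,1)$.

(2) Suppose that neither vector is isotropic. Then their squares are $2,2$ or
$2,4$, so $\ell=5$ or $\ell=6$. The second case is excluded by
\eqref{eq:assume}. In the first case, \eqref{eq:norm} for $v_1=(a,bH,c)$ reads
$5(2a-1)^2-4db^2=1$, which is impossible modulo $8$.

So we may assume that $v_1=u$ is isotropic with $\la u,v\ra=3$. It is
primitive since the wall is inner. If $\ell=3$, the same applies to $v-u$. If
$\ell\geq5$, then the divisibility of $v-u$ divides $\la u,v-u\ra=3$, while
$\la(v-u)^2\ra=2\ell-6$ is prime to $3$. Hence $v-u$ is primitive.

Another such vector $u'=(a',b'H,c')$ on the same wall satisfies
$z(u')=\pm z(u)$. The sign $+$ gives $u'=u$. The sign $-$ gives
$\ell(a+a')=3$, and hence $\ell=3$ and $u'=v-u$.
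\end{proof}

We call an inner wall \emph{special} if it has a decomposition as in (2). For
$\ell=3$ we have $\la v^2\ra=6$, so every inner wall is special.

\begin{lem}\label{lem:count}
Between two consecutive Hilbert--Chow walls, there are at most two special
walls. If $\ell=3$, there is at most one.
\end{lem}

\begin{proof}
Let $u=(a,bH,c)$ be primitive and isotropic with $\la u,v\ra=3$. We write
$z=z(u)=x+2b\sqrt D$. Then $x=2\ell a-3$ and $x^2-4Db^2=9$.

Let $\ell\geq5$. If $3\mid x$, then $3$ divides $a$ and $c$, and it divides $b$
because $9\nmid D$. Hence $3\nmid x$. Let $z'=x'+2b'\sqrt D$ come from a second
such vector. Then $(xx')^2\equiv(4Dbb')^2\pmod9$, and both sides are units.
After replacing $z'$ by $\overline{z'}$ if necessary, we have
$xx'\equiv4Dbb'\pmod9$. It follows that $x(b'x-bx')\equiv0\pmod9$. Therefore
\[
\frac{z'\bar z}{9}=\frac{xx'-4Dbb'}{9}+2\,\frac{b'x-bx'}{9}\sqrt D,
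\]
where both fractions on the right are integers. This element has norm $1$, and
$xx'-4Dbb'\equiv9\pmod{2\ell}$. So it belongs to $U$. We conclude that
$\lambda(z')\equiv\pm\lambda(z)\pmod{\Z\lambda_0}$, which gives the first
assertion.

Let $\ell=3$ and $x=3x_1$. Then $4db^2=3(x_1^2-1)$. If $3\nmid b$, then
$x_1^2-1=4(d/3)b^2$ is prime to $3$, so $3\mid x_1$. In either case
$3\mid x_1b$, and
\[
\frac{z^2}{9}=(2x_1^2-1)+2\,\frac{2x_1b}{3}\sqrt D\in\pm U.
\]
Thus $2\lambda(z)\in\Z\lambda_0$, which gives the second assertion.
\end{proof}

\begin{rem}\label{rem:odd}
If $d$ is odd, there may be a primitive isotropic vector $u$ with
$\la u,v\ra=2$. An example is $d=1$, $\ell=3$, $u=(1,-H,1)$. The second
boundary of the movable cone then gives a divisorial contraction of a
different type \cite{Y2}, and our construction is not available.
\end{rem}

\subsection{Properly semi-stable objects.}\label{subsect:chain}
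Let $W_0,W_1,\dots,W_{m+1}$ be consecutive walls such that
$W_{m+1}=(0,0,-1)^\perp$, the Gieseker chamber lies between $W_m$ and
$W_{m+1}$, the wall $W_0$ is a Hilbert--Chow wall, and $W_1,\dots,W_m$ are
inner. Let $\xi_i$ span $W_i$. Any two of the $\xi_i$ form a basis of
$v^\perp\otimes\Q$.

Let $K^i$ be the manifold $K_\sigma$ for the chamber between $W_i$ and
$W_{i+1}$. By Theorem \ref{thm:known} (3), we have
\[
K^0=K_\ell(Y),\qquad K^m=K_\ell(X),
\]
after composing $\Psi$ with an element of $Y\times\Pic^0(Y)$. For
$1\leq i\leq m$, we fix a stability condition $\sigma_i$ on $W_i$. Let
$B_i^-\subset K^{i-1}$ and $B_i^+\subset K^i$ be the closed subsets of objects
which are not $\sigma_i$-stable. Then
\begin{equation}\label{eq:common}
K^{i-1}\setminus B_i^-=K^i\setminus B_i^+,
\end{equation}
compatibly with $\omega$ and with the line bundles $\theta(\xi)$.

Suppose that $W_i$ is special, with isotropic vector $u$. We set
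\[
N_i:=\{(E_1,E_2)\in M^s_{\sigma_i}(u)\times M^s_{\sigma_i}(v-u)\mid
\mathfrak a(E_1\oplus E_2)=\mathfrak a(I_Z)\},\qquad Z\in K_\ell(X).
\]
For $n=(E_1,E_2)\in N_i$, both $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$ have
dimension $3$. The non-split extensions in the two directions give injective
morphisms from $\PP^2$ to $B_i^-$ and to $B_i^+$. We call their images
$\Pi_n^\pm$ \emph{planes}. The planes in $B_i^\pm$ are pairwise disjoint, and
$\theta(\xi_i)$ is numerically trivial on them.

If $\ell\geq5$, then Theorem \ref{thm:known} (1) shows that $N_i$ is open in a
smooth fiber bundle with connected fibers over an abelian surface. Hence
$N_i$, when non-empty, is irreducible and dominates an abelian surface.

\begin{lem}\label{lem:B}
Let $T\subset B_i^\pm$ be a large subvariety. Then $W_i$ is special,
$r(T)=2\ell-6$, and a general point of $T$ lies in a plane. The resulting map
$T\dashrightarrow N_i$ dominates a component of $N_i$, and $\omega|_T$ is the
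pull-back of a generically non-degenerate form on this component.
\end{lem}

\begin{proof}
Over an open subset of a generically finite cover $T'$ of $T$, there is a
family of Jordan--H\"older filtrations with respect to $\sigma_i$. Let
$v_1,\dots,v_s$ $(s\geq2)$ be the Mukai vectors of the factors. We get a map
\[
T'\dashrightarrow\prod_jM^s_{\sigma_i}(v_j),
\]
and $\omega$ is a pull-back under this map by subsection \ref{subsect:form}.
The image lies in a fiber of $\sum_j\mathfrak a$. The group
$X\times\Pic^0(X)$ acts transitively on the target of $\sum_j\mathfrak a$, as
we see from its action on $\Hilb^\ell(X)\times\Pic^0(X)$. So this fiber has
pure dimension
\[
\sum_j(\la v_j^2\ra+2)-4=2\ell-4+2s-\sum_j\la v_j,v-v_j\ra.
\]
The $v_j$ lie in the closure of the positive cone of the lattice
$\xi_i^\perp$, which has signature $(1,1)$. None of them is proportional to the
primitive vector $v$. Hence $\la v_j,v-v_j\ra\geq3$ by Lemma \ref{lem:three},
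and the dimension above is at most $2\ell-4-s$.

Since $r(T)\geq2\ell-6$, we must have $s=2$ and $\la v_1,v_2\ra=3$. The fiber
is then $N_i$, its dimension is $2\ell-6$, and all the assertions follow.
\end{proof}

In particular $B_i^\pm$ are proper subsets, and \eqref{eq:common} defines a
birational map
\[
f:K_\ell(Y)=K^0\dashrightarrow K^1\dashrightarrow\cdots\dashrightarrow
K^m=K_\ell(X).
\]

Conjugation by $\Psi$ identifies $Y\times\Pic^0(Y)$ with $X\times\Pic^0(X)$
\cite{Or}. Therefore the translation $t_y$ of $K^0$ by an $\ell$-torsion point
$y\in Y$ acts on every $K^i$, compatibly with \eqref{eq:common}. It also acts
on $N_i$ and permutes the planes accordingly.

\section{Non-degenerate subvarieties.}\label{sect:nondeg}

\subsection{The case where $\ell\geq5$.}
We set $L_0:=L(Y,0)\subset K^0$. Since $r(L_0)=2\ell-4$, Lemma \ref{lem:B}
shows that $L_0$ has a birational transform $L_i\subset K^i$ for every $i$.

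\begin{prop}\label{prop:key}
The subvariety $\pi(L_m)\subset S_\ell(X)$ is non-degenerate.
\end{prop}

We first reduce the possible linear relations to a single type.

\begin{lem}\label{lem:linear}
If $\pi(L_m)$ is degenerate, then $L_m=L(X,x)$ for some $x\in X$.
\end{lem}

\begin{proof}
By \eqref{eq:rank}, we have $\dim\pi(L_m)=2\ell-4$. So $\pi(L_m)$ is the image
of a translate $T$ of $X\otimes\Lambda$, where $\Lambda$ has rank $\ell-2$. We
write $\Lambda=c^\perp$, where $0\neq c=(c_1,\dots,c_\ell)$ and $\sum c_i=0$.

Let $G\subset\mathfrak S_\ell$ be the stabilizer of $T$. Then $T/G$ is
birational to $\pi(L_m)$. A $G$-invariant quadratic form on $\Lambda$, tensored
with $\omega_X$, gives a $G$-invariant $2$-form on $T$. This defines a regular
form on a resolution of $T/G$, and hence on $K_{\ell-1}(Y)$. Since
$h^{2,0}(K_{\ell-1}(Y))=1$, the action of $G$ on $\Lambda_\R$ is irreducible.

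We have $gc=\pm c$ for $g\in G$. Let $G_0$ be the stabilizer of $c$ in
$\mathfrak S_\ell$, and let $s\geq2$ be the number of distinct values among the
$c_i$. The subspace $\Lambda_\R^{G_0}$ is $G$-stable of dimension $s-2$, so
$s=2$ or $s=\ell$. If $s=\ell$, then $|G|\leq2$, which contradicts the
irreducibility. Thus $s=2$ and $G_0=\mathfrak S_a\times\mathfrak S_{\ell-a}$.

Since $\ell$ is odd, $-c$ is not a permutation of $c$, and so $G\subset G_0$.
As a $G_0$-module, $\Lambda_\R$ is the sum of two submodules of dimensions
$a-1$ and $\ell-a-1$. Hence $a=1$ or $a=\ell-1$. This means that one coordinate
is constant on $T$. Since $\pi$ is an isomorphism over the reduced cycles, the
lemma follows.
\end{proof}

We say that an index $i\in\{1,\dots,m\}$ is \emph{active} if
$L_{i-1}\cap B_i^-$ contains a large subvariety. By Lemmas \ref{lem:B} and
\ref{lem:count}, at most two indices are active, and their walls are special.

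\begin{lem}\label{lem:finite}
Let $i$ be the smallest active index. Then $L_{i-1}\cap\Pi_n^-$ is finite for a
general $n\in N_i$.
\end{lem}

\begin{proof}
Suppose that $L_{i-1}\cap\Pi_n^-$ contains a curve for a general $n$. We take
an $\ell$-torsion point $y\neq0$ of $Y$. Since $N_i$ is irreducible,
$t_y(L_{i-1})\cap\Pi_n^-$ also contains a curve for a general $n$. Any two
curves in a plane meet. Hence $L_{i-1}\cap t_y(L_{i-1})\cap B_i^-$ contains an
irreducible subvariety $T$ which dominates $N_i$. This subvariety is large.

No smaller index is active, so the map $K^{i-1}\dashrightarrow K^0$ is an
isomorphism at the generic point of $T$. Thus $T$ is birational to a large
subvariety $T_0\subset L_0\cap t_y(L_0)$. The image $\pi(T_0)$ lies in the set
of cycles containing both $0$ and $y$. This set is isomorphic to
$S_{\ell-2}(Y)$ and has dimension $2\ell-6$. By \eqref{eq:rank}, $\pi(T_0)$ is
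the whole set. Its general member is reduced, so $T$ is birational to
$K_{\ell-2}(Y)$. This is impossible, because $T$ dominates an abelian surface.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose the contrary. Then $L_m=L(X,x)$ by Lemma \ref{lem:linear}.

We use smooth projective models $\wt L$ of $L_0$ such that all the maps
$p_i:\wt L\to L_i$ are morphisms. The forms $p_i^*\omega$ coincide, and we
denote them by $\omega$. We set
\[
\wt B_i:=p_{i-1}^{-1}(B_i^-)=p_i^{-1}(B_i^+).
\]
An index $i$ is active if and only if $\wt B_i$ contains a large subvariety.

We shall consider prime divisors $\Delta\subset\wt L$ with a surjective
morphism $\Delta\to T$ such that $\dim T=2\ell-6$ and $\omega|_\Delta$ is the
pull-back of a generically non-degenerate form on $T$. By a \emph{leaf} of
$\Delta$, we mean an irreducible component of a general fiber. The leaves are
complete curves, and at a general point of $\Delta$ the leaf is tangent to the
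one-dimensional kernel of $\omega|_\Delta$. They have the following properties.
\begin{enumerate}
\item[(a)] If $j$ is not active, then a leaf is disjoint from $\wt B_j$.
Indeed, every subvariety of $\Delta$ which dominates $T$ is large.
\item[(b)] If $\Delta\subset\wt B_j$, then $p_{j-1}^*\theta(\xi_j)$ and
$p_j^*\theta(\xi_j)$ have degree $0$ on a leaf. Indeed, by Lemma \ref{lem:B},
the kernel of $\omega|_\Delta$ is tangent to the fibers of each of the two maps
$\Delta\dashrightarrow N_j$. So both images of a leaf lie in planes.
\end{enumerate}

\emph{Case 1: no index is active.}
We take $\Delta$ with $p_0(\Delta)=E(Y,0)$, and $T=\pi(E(Y,0))$. By Lemma
\ref{lem:ram}, $\omega^{\ell-2}$ vanishes along $\Delta$. Since $\Delta$ lies
in no $\wt B_j$, the image $p_m(\Delta)$ is a divisor of $L_m$. Lemma
\ref{lem:ram} for $X$ then gives $p_m(\Delta)=E(X,x)$.

Let $C$ be a leaf. Since $C$ is tangent to the kernel of $\omega$, the curves
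$p_0(C)$ and $p_m(C)$ are contracted by the two Hilbert--Chow morphisms. By
(a), both $\theta(\xi_0)$ and $\theta(\xi_{m+1})$ have degree $0$ on the curve
$p_0(C)$. This is impossible, since they span $\NS(K^0)_\Q$.

\emph{Case 2: some index is active.}
Let $i$ be the smallest one, and let $T$ be a large irreducible component of
$L_{i-1}\cap B_i^-$. By Lemmas \ref{lem:B} and \ref{lem:finite},
$\dim T=2\ell-6$.

We construct a divisor over $T$. Take a very ample class $\theta(\eta)$ on
$K^i$. On $K^{i-1}$, the class $\theta(\eta)$ is negative on the curves in the
planes $\Pi_n^-$. Hence the base locus of the corresponding linear system
contains $T$, and it is contained in $B_i^-$. The closure of the graph of
$L_{i-1}\dashrightarrow L_i$ is the blow-up of $L_{i-1}$ along the base ideal.
Its exceptional divisor has pure codimension $1$, and one of its components has
image $T$. So there are a model $\wt L$ and a prime divisor
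$\Delta\subset\wt B_i$ such that $p_{i-1}(\Delta)=T$ and $(p_{i-1},p_i)$ is
generically finite on $\Delta$.

By the minimality of $i$, $p_0(\Delta)$ is birational to $T$. Thus it has
codimension $2$ in $L_0$, and $\omega^{\ell-2}$ vanishes along $\Delta$ by
Lemma \ref{lem:ram}.

Let $C$ be a leaf of $\Delta\to T$. It is contracted by $p_{i-1}$, so it is not
contracted by $p_i$. The kernel of the differential of $p_i|_\Delta$ lies in
the kernel of $\omega|_\Delta$. Therefore $p_i$ is generically finite on
$\Delta$, and $p_i(\Delta)$ is a divisor of $L_i$. By Lemma \ref{lem:B}, this
divisor dominates $N_i$, and hence an abelian surface.

We claim that $\Delta\not\subset\wt B_j$ for $j>i$. Otherwise $i$ and $j$ are
the only active indices. Then (a) and (b) show that both $\theta(\xi_i)$ and
$\theta(\xi_j)$ have degree $0$ on the curve $p_i(C)$, which is impossible.

Consequently $p_m(\Delta)$ is a divisor of $L_m$ which is birational to
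$p_i(\Delta)$. By Lemma \ref{lem:ram}, it is $E(X,x)$. But $E(X,x)$ is
birational to $\PP^1\times K_{\ell-2}(X)$, so it does not dominate an abelian
surface. This contradiction completes the proof.
\end{proof}

\subsection{The case where $\ell=3$.}
Here $m\leq1$ by Lemma \ref{lem:count}. We set $B^\pm:=B_1^\pm$ if $m=1$, and
$B^\pm:=\emptyset$ if $m=0$. Every subvariety is large, so Lemma \ref{lem:B}
shows that $B^\pm$ is a disjoint union of finitely many planes. Let
$P\subset K_3(Y)$ be the rational surface of subschemes supported at $0$.

\begin{prop}\label{prop:three}\mbox{}
\begin{enumerate}
\item[(1)] The map $\pi\circ f$ is non-constant on every complete curve in
$P\setminus B^-$.
\item[(2)] The closure of $\pi(f(P\setminus B^-))$ is non-degenerate.
\item[(3)] The $3$-torsion subgroup of $X$ permutes the planes of $B^+$
transitively.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class $\theta(\xi_0)$ has degree $0$ on such a curve. Hence
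$\theta(\xi_{m+1})$ does not.

(2) The set $P\cap B^-$ is finite, since $\theta(\xi_0)$ and $\theta(\xi_1)$
are both numerically trivial on it. So $P\setminus B^-$ contains a complete
curve, and $\pi\circ f$ is non-constant on $P$.

The non-reduced cycles in $S_3(X)$ form the image of the injective morphism
$x\mapsto2[x]+[-2x]$. Since $P$ is rational, its image is not contained in this
locus. Thus $\pi\circ f$ maps $P$ birationally onto a surface, on which
$\omega$ vanishes by \eqref{eq:rank}. On the other hand,
$\sum_i\mathrm{pr}_i^*\omega_X$ is non-zero on every two-dimensional coset of
$X_0^3$.

(3) Suppose that $B^+\neq\emptyset$. The group $X\times\Pic^0(X)$ acts on the
irreducible fourfold $M^s_{\sigma_1}(u)\times M^s_{\sigma_1}(v-u)$. Every orbit
maps onto the four-dimensional target of $\mathfrak a$, so the action is
transitive. The stabilizer of a point of this target is the $3$-torsion
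subgroup of $X$. Therefore it acts transitively on the fiber $N_1$.
\end{proof}

\section{Rational points.}\label{sect:arith}

\subsection{Descent.}\label{subsect:descent}
In this subsection and the next one, $k$ is a finitely generated field with
$\bar k\subset\C$. Let $X$ be an abelian surface over $k$ of geometric Picard
number $1$ such that $d$ is even and square free.

Let $\ell$ be as in \eqref{eq:assume}. The kernel of $\Psi$ is a
semi-homogeneous sheaf up to a shift \cite{Or}, so we can choose $Y$ and $\Psi$
over $\bar k$. We set
\[
g:=[\ell]\circ\pi\circ f:K_\ell(Y)\dashrightarrow S_\ell(X).
\]

\begin{lem}\label{lem:descent}
The map $g$ commutes with $-1$. The surface $Y$ has a model as an abelian
surface over $k$ for which $g$ is defined over $k$.
\end{lem}

\begin{proof}
For general $(Z,\alpha)\in\Hilb^\ell(Y)\times\Pic^0(Y)$, we have
$\Psi^{-1}(I_Z\otimes\alpha)=I_{Z'}\otimes\alpha'$ up to a shift, where
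$Z'=\{x_1,\dots,x_\ell\}$ and $\alpha'\in\Pic^0(X)$. The formula
\[
(Z,\alpha)\longmapsto\sum_i\Bigl[\ell x_i-\sum_jx_j\Bigr]
\]
extends $g$. This extension is invariant under $Y\times\Pic^0(Y)$, since the
right-hand side does not change when $Z'$ is translated.

Let $\tau\in\Gal(\bar k/k)$. It acts trivially on the algebraic Mukai lattice
of $X$. Hence the covariant equivalence
$\Psi^\tau\circ\Psi^{-1}:\D(Y)\to\D(Y^\tau)$ preserves the Mukai vectors of a
point and of the structure sheaf. By \cite{Or}, it is composed of a shift, an
isomorphism of varieties, and a tensor product with an element of $\Pic^0$. So
there is an isomorphism of abelian varieties $h_\tau:Y\to Y^\tau$ with
\begin{equation}\label{eq:descent}
g^\tau\circ h_\tau=g.
\end{equation}

The same argument for $\Psi\circ(-1)^*\circ\Psi^{-1}$ shows that
$(-1)\circ g=g\circ\epsilon$, where $\epsilon=\pm1$. The map $g$ is dominant,
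and $-1$ acts non-trivially on $S_\ell(X)$ for $\ell\geq3$. Hence
$\epsilon=-1$ and $g\circ(-1)\neq g$.

It follows that \eqref{eq:descent} determines $h_\tau$ uniquely. Thus the
$h_\tau$ satisfy the cocycle condition, and Galois descent gives the model.
\end{proof}

\subsection{Cycles of degree $2$ and $3$.}

\begin{lem}\label{lem:base}
For $b=2,3$, there are a non-empty open subset $V$ of an affine space over $k$
and a $k$-morphism $V\to S_b(X)$ whose image has non-degenerate closure.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:descent} with $\ell=3$. We choose local parameters
$s,t$ at $0\in Y$ which are defined over $k$ and are odd under $-1$. The ideals
$(t-a_1s-a_2s^2,s^3)$ form a dense affine plane in $P$. By Proposition
\ref{prop:three} (2), the restriction of $g$ to this plane settles the case
$b=3$.

Let $b=2$. Since $X$ is geometrically simple, it suffices to find a
non-constant map $\PP^1_k\to S_2(X)$. The fixed locus of $-1$ on $S_3(X)$
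consists of the cycles $[x]+[-x]+[0]$ and finitely many other points. So it
suffices to find a non-constant map from $\PP^1_k$ to this fixed locus.

Suppose first that $B^+=\emptyset$. Then $f$ is an isomorphism. The ideals
$(a_1s+a_2t)+(s,t)^3$ form a copy of $\PP^1_k$ in $P$ which is fixed pointwise
by $-1$. By Proposition \ref{prop:three} (1), $g$ is non-constant on it, as
required.

Suppose next that $B^+\neq\emptyset$. Then $B^+$ is the exceptional locus for
the extremal ray of the nef cone of $K_3(X)$ other than the Hilbert--Chow ray.
So it is stable under the Galois group and under $-1$. By Proposition
\ref{prop:three} (3), the set of its planes is a torsor under a group of odd
order, on which $-1$ acts by inversion. Hence exactly one plane $\Pi$ is stable
under $-1$, and $\Pi$ is defined over $k$.

The morphism $\pi$ is finite on $\Pi$. Since the Kummer surface is not
unirational, $-1$ acts non-trivially on $\Pi$. The normalization of $\Pi$ is a
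form of $\PP^2$, on which $-1$ therefore fixes a line and an isolated point.
This point is $k$-rational. Thus the normalization is $\PP^2_k$, the line is
$\PP^1_k$, and $\pi$ gives the required map.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

\begin{lem}\label{lem:MM}
If the Zariski closure of $S_\ell(X)(k)$ contains a non-degenerate subvariety,
then it is the whole of $S_\ell(X)$.
\end{lem}

\begin{proof}
Let $\Sigma\subset X_0^\ell(\bar k)$ be the inverse image of $S_\ell(X)(k)$. If
$x\in\Sigma$, then $\Z x\subset\Sigma$. The closure of $\Z x$ is an algebraic
subgroup, and its torsion points are dense in it. Hence torsion points are
dense in $\overline\Sigma$. By Raynaud's theorem \cite{Ra}, a closed subset of
an abelian variety with this property is a finite union of cosets. By
assumption, one of these cosets is $X_0^\ell$.
\end{proof}

Since $\pi$ is birational, it is enough to prove that $S_\ell(X)(k)$ is dense.
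This statement is invariant under $k$-isogenies, and we may assume that $k$ is
finitely generated.

We first reduce to the case where $d$ is even and square free. If $X\to X'$ is
an isogeny of degree $2$, then the invariant $d'$ of $X'$ satisfies $2d'=n^2d$
for some integer $n$. So by \eqref{eq:cond}, we may assume that
$\operatorname{ord}_2(d)$ is odd. Now let $p$ be a prime with $p^2\mid d$. The
kernel of the polarization is $(\Z/d)^2$, and its $p$-torsion subgroup is
isotropic and Galois stable. The quotient of $X$ by this subgroup has invariant
$d/p^2$. Repeating this step gives the reduction.

We fix $k$ and $d$, and argue by induction on $\ell$ for all abelian surfaces
over $k$ of geometric Picard number $1$ with this $d$. For $\ell=1$, $S_1(X)$
is a rational point.

Suppose that $\ell=bn$ with $b\in\{2,3\}$. Take $V$ as in Lemma
\ref{lem:base}. Let $R\subset X_0^b$ be an irreducible component of the inverse
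image of the closure of the image of $V$. Let
$[x_1]+\dots+[x_n]\in S_n(X)(k)$ be a reduced cycle, and let $F$ be its \'etale
$k$-algebra. A point of $V(F)$ gives cycles
$y_1,\dots,y_n\in S_b(X)(\bar k)$, which the Galois group permutes in the same
way as the $x_i$. Hence
\[
\sum_it_{x_i}(y_i)\in S_\ell(X)(k).
\]
The set $V(F)$ is dense in $V^n_{\bar k}$, and $S_n(X)(k)$ is dense by
induction. So the closure of $S_\ell(X)(k)$ contains the image of
$X_0^n\times R^n$ under
\[
X_0^n\times(X_0^b)^n\longrightarrow X_0^\ell\longrightarrow S_\ell(X),\qquad
((x_i),(y_{ij}))\longmapsto\sum_{i,j}[x_i+y_{ij}].
\]
The first arrow is an isogeny, and $X_0^n\times R^n$ lies in no proper coset.
Thus this image is non-degenerate, and Lemma \ref{lem:MM} applies.

Suppose finally that $\ell\geq5$ and $\gcd(\ell,6)=1$. Take $Y$ over $k$ as in
Lemma \ref{lem:descent}. By induction, $K_{\ell-1}(Y)(k)$ is dense. The map
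$Z\mapsto Z\cup\{0\}$ then shows that $L(Y,0)$ has dense $k$-points. Since $g$
is defined over $k$, the same holds for $[\ell](\pi(L_m))$. This subvariety is
non-degenerate by Proposition \ref{prop:key}, and Lemma \ref{lem:MM} applies
again. \qed

\subsection{Closed points of degree $\ell$.}

\begin{prop}\label{prop:curve}
Let $k$ be a field of characteristic $0$, and assume \eqref{eq:cond}. For every
$\ell\geq2$, there is a geometrically integral curve $C\subset\PP^1_k\times X$
of degree $\ell$ over $\PP^1_k$ whose fibers have sum $0$ in $X$. The
projection $C\to X$ is non-constant.
\end{prop}

\begin{proof}
Let $\ell$ be odd. Let $X_1$ be the quadratic twist of $X_{k(t)}$ by the
extension $k(s)$, where $s^2=t$. It satisfies \eqref{eq:cond}. Every map
$\PP^1\to X$ is constant, so $X_1(\bar k(t))$ consists of the $2$-torsion
points.

By Theorem \ref{thm:main}, there is a reduced cycle $Z\in S_\ell(X_1)(k(t))$
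such that no proper non-empty partial sum of its points is $2$-torsion. The sum
over a Galois orbit is a rational point. Hence the absolute Galois group of
$\bar k(t)$ acts transitively on the points of $Z$. Since $\ell$ is odd, so
does its subgroup of index $2$ which fixes $s$. Thus $Z$ defines a closed point
of $X_{k(s)}$ which stays irreducible over $\bar k(s)$. We take $C$ to be its
closure.

Let $\ell=2n$. By Lemma \ref{lem:base} and the reduction by isogenies above,
there is a non-constant map $\PP^1_k\to S_2(X)$. By L\"uroth's theorem, we may
assume that it is birational onto its image. The corresponding double cover
$C'\subset\PP^1_k\times X$ is geometrically integral, since $X$ contains no
rational curve. Apart from finitely many, its fibers are pairwise disjoint in
$X$. So the map $(s,x)\mapsto(s^n,x)$ is birational on $C'$, and we take $C$ to
be the image.

In both cases $C\to X$ is non-constant, since $\ell\geq2$.
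\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $C$ as in Proposition \ref{prop:curve}. By Hilbert's irreducibility
theorem, for every finite extension $k'/k$ there are infinitely many $s\in k$
such that the fiber $C_s$ is a closed point of degree $\ell$ which stays
irreducible over $k'$. By Northcott's theorem, $X$ has only finitely many
torsion points of degree $\ell$. Hence we get infinitely many fields $F=k(x)$
of degree $\ell$, where $x\in X(F)$ has infinite order and trace $0$.

If $nx\in X(k)$ for some $n\neq0$, then taking the trace gives $\ell nx=0$,
which is false. Therefore $\rk X(F)>\rk X(k)$. This proves (2).

We fix such a point $x$, and choose $e\geq1$ which annihilates every difference
of two conjugates of $x$ that is torsion. For positive $n\equiv1\pmod e$, the
point $nx$ has $\ell$ distinct conjugates. These points are Zariski dense,
because $X$ is geometrically simple. Thus $\ell\in\delta(X/k)$. By simplicity
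again, $1\in\delta(X/k)$ if and only if $X(k)$ is infinite. This proves (1).
\end{proof}

\begin{thebibliography}{MYY}

\bibitem[BM1]{BM1}
A. Bayer, E. Macr\`\i,
\emph{Projectivity and birational geometry of Bridgeland moduli spaces},
J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[BM2]{BM2}
A. Bayer, E. Macr\`\i,
\emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable
cones, Lagrangian fibrations},
Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Be]{Be}
A. Beauville,
\emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BFG]{BFG}
J. Berg, Y. Fu, E. Gazaki, M. Porzio, J. Rawson, I. Vogt,
\emph{Density of algebraic points on products of curves},
arXiv:2507.00860.

\bibitem[BL]{BL}
C. Birkenhake, H. Lange,
\emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

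\bibitem[BT]{BT}
F. Bogomolov, Y. Tschinkel,
\emph{Density of rational points on elliptic K3 surfaces},
Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem[Bri]{Bri}
J. Brian\c con,
\emph{Description de $\mathrm{Hilb}^n\C\{x,y\}$},
Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[Br]{Br}
T. Bridgeland,
\emph{Stability conditions on K3 surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CI]{CI}
S. Choi, B.-H. Im,
\emph{Rank growth of abelian varieties over certain finite Galois extensions},
arXiv:2410.16867.

\bibitem[HT]{HT}
B. Hassett, Y. Tschinkel,
\emph{Abelian fibrations and rational points on symmetric products},
arXiv:math/9909074.

\bibitem[HP]{HP}
D. Holmes, R. Pannekoek,
\emph{Distributions of rational points on Kummer varieties},
arXiv:1211.4597.

\bibitem[HL]{HL}
D. Huybrechts, M. Lehn,
\emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge Univ. Press, 2010.

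\bibitem[IL]{IL}
B.-H. Im, M. Larsen,
\emph{Rational curves on quotients of abelian varieties by finite groups},
arXiv:1306.4283.

\bibitem[MYY]{MYY}
H. Minamide, S. Yanagida, K. Yoshioka,
\emph{Some moduli spaces of Bridgeland's stability conditions},
Int. Math. Res. Not. (2014); arXiv:1111.6187.

\bibitem[Mu]{Mu}
S. Mukai,
\emph{Symplectic structure of the moduli space of sheaves on an abelian or K3
surface},
Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Or]{Or}
D. Orlov,
\emph{Derived categories of coherent sheaves on abelian varieties and
equivalences between them},
Izv. Math. \textbf{66} (2002), 569--594.

\bibitem[PH]{PH}
\emph{Potential Hilbert property for generalized Kummer varieties},
preprint, arXiv:2612.39125.

\bibitem[Ra]{Ra}
M. Raynaud,
\emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion},
Arithmetic and geometry, Vol. I, Progr. Math. \textbf{35} (1983), 327--352.

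\bibitem[VV]{VV}
B. Viray, I. Vogt,
\emph{Isolated and parameterized points on curves},
arXiv:2406.14353.

\bibitem[Y1]{Y1}
K. Yoshioka,
\emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Y2]{Y2}
K. Yoshioka,
\emph{Bridgeland's stability and the positive cone of the moduli spaces of
stable objects on an abelian surface},
Adv. Stud. Pure Math. \textbf{69} (2016), 473--537.

\end{thebibliography}

\end{document}
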